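\documentclass[12pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\gl}{gin_{lex}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Generic initial ideals of curves via secant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca and Sidman computed the regularity of the lexicographic generic initial
ideal of a smooth complete intersection curve in $\PP^3$. We give a short proof
of their formula. The secant lines through a general point force the initial
ideal to lie in an ideal generated by four monomials, and Riemann--Roch shows
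that the two ideals agree from the degree of the last generator on. No partial
elimination ideals are needed, and the argument applies to every smooth
irreducible curve.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

Let $k$ be an algebraically closed field of characteristic zero, and let
$I\subset S=k[x,y,z,w]$ be the homogeneous ideal of a curve in $\PP^3$. The
regularity of its lexicographic generic initial ideal $\gl I$ is the largest
degree in a reduced lexicographic Gr\"obner basis of $I$ in generic coordinates.
The purpose of this note is to give an elementary proof of the following result.

\begin{thm}[Conca--Sidman {\cite[Theorem 1.1]{CS}}]\label{thm: ci}
If $I$ is the ideal of a smooth curve in $\PP^3$ which is the complete
intersection of two surfaces of degrees $a,b>1$, then
\[
\reg\gl I=
\begin{cases}
1+\dfrac{ab(a-1)(b-1)}{2} & \text{if } (a,b)\neq(2,2),\\[2mm]
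4 & \text{if } (a,b)=(2,2).
\end{cases}
\]
\end{thm}

The equations of the curve play no role in the proof. What we show is that, in
the degrees that matter, $\gl I$ depends only on the degree and the genus.

\begin{thm}\label{thm: curves}
Let $I$ be the ideal of a smooth irreducible curve $C\subset\PP^3$ of degree $d$
and genus $g$. Put
\[
\delta=\binom{d-1}{2}-g,\qquad N=\max\{d,\delta+1\},\qquad
L=(x^2,\,xy,\,xz^{\delta},\,y^d).
\]
Then $\gl I\subseteq L$, with equality in all degrees $\geq N$, and
$\reg\gl I=N$.
\end{thm}

The case $a=b=3$ of Theorem \ref{thm: ci} goes back to Green
\cite[Example 6.10]{green}. The proof in \cite{CS} splits $\gl I$ according to
Green's partial elimination ideals $K_0\subseteq K_1\subseteq\cdots$, and
controls these through minors of Sylvester matrices and the Buchsbaum--Rim,
Hilbert--Burch and Eagon--Northcott complexes. The formula $\reg\gl I=N$ for all
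smooth irreducible curves is due to Ahn \cite{ahn}. Ahn, Kwak and Song
\cite[\S 3]{AKS} extended it to curves with planar singularities and identified
the generators $y^d$ and $xz^\delta$. This second approach avoids determinants,
but it still treats the $K_p$ separately. One shows that they are in generic
coordinates, that $K_1$ is saturated, and then that $K_1$ is radical. One
computes the regularity of the lexicographic gin of a finite set of points.
Finally, one bounds the $K_p$ with $p\geq2$ by comparing Hilbert functions,
using a regularity bound for $C$.

So the formula is known, and the description of $\gl I$ in high degrees is
implicit in \cite{AKS}. Our contribution is the proof. We keep the idea of
comparing Hilbert functions, but we first establish the inclusion
$\gl I\subseteq L$, by evaluating a form at the two ends of a secant line. After
that, a single upper bound for the Hilbert function of $C$ finishes the argument,
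and Riemann--Roch supplies it. All the other steps just listed disappear. As in
the earlier proofs, the geometric input is the classical fact that a general
plane projection of $C$ is nodal.

Surfaces of the form $xA(z,w)+B(y,z,w)=0$, which appear below, are monoids in the
sense of Cayley. Hartshorne, Lella and Schlesinger \cite[\S 3]{HLS} produce such
a surface through $C$ by essentially the count in our Lemma \ref{lem: count}, and
they observe that $A$ vanishes at the double points of the projection. They use
this for a different purpose, namely to degenerate $C$ to an extremal curve with
ideal $(x^2,xy,y^d,xG-y^{d-1}F)$, where $F,G\in k[z,w]$.

We fix notation and state the textbook results we need in \S\ref{sec: notation}.
Two lemmas are proved in \S\ref{sec: secants}, and both theorems are deduced in
\S\ref{sec: curves}. The independent \S\ref{sec: points} shortens the proof of
the companion result of \cite{CS} on points.

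\section{Notation and terminology}\label{sec: notation}

Until \S\ref{sec: points}, monomials of the same degree are ordered
lexicographically with $x>y>z>w$. We write $\ini f$ for the largest monomial of a
nonzero form $f$, and $\ini I$ for the initial ideal of a homogeneous ideal $I$.
The ideals $I$ and $\ini I$ have the same Hilbert function
\cite[Theorem 15.3]{eisenbud}. We use three further standard facts.

\begin{enumerate}
\item[(A)] There is a dense open set $U\subseteq\GL_4(k)$ of coordinate systems
in which $\ini I$ is one and the same ideal, denoted $\gl I$. This ideal is
Borel-fixed \cite[Theorems 15.18 and 15.20]{eisenbud}. In characteristic zero,
the regularity of a Borel-fixed ideal is the largest degree of its minimal
generators \cite{BS, EK}.
\item[(B)] Let $C\subset\PP^3$ be a smooth irreducible curve of degree $d$ and
genus $g$. Projection from a general point of $\PP^3$ maps $C$ birationally onto
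a plane curve $\Gamma$ of degree $d$ whose only singularities are nodes. There
are $\delta=\binom{d-1}{2}-g$ nodes
\cite[Theorem IV.3.10, its proof, and Remark IV.3.11.1]{hartshorne}. Since $C$ is
the normalization of $\Gamma$, two distinct points of $C$ lie over each node.
\item[(C)] If $dt>2g-2$, then $h^0(\OO_C(t))=dt+1-g$, by Riemann--Roch
\cite[Theorem IV.1.3 and Example IV.1.3.4]{hartshorne}.
\end{enumerate}

\section{Secant lines and initial terms}\label{sec: secants}

Let $C,I,\delta,N$ and $L$ be as in Theorem \ref{thm: curves}. Choose coordinates
in $U$ such that (B) holds for the projection $[x:y:z:w]\mapsto[y:z:w]$. A
general linear change of $y,z,w$ alone keeps us in the open set $U$, and it does
not move the center of projection. We may therefore also assume that
\begin{itemize}
\item $[1:0:0]\notin\Gamma$, and
\item the nodes of $\Gamma$ are $[\beta_i:\gamma_i:1]$ for $1\leq i\leq\delta$,
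with $\gamma_1,\dots,\gamma_\delta$ distinct.
\end{itemize}

\begin{lem}\label{lem: inclusion}
We have $\ini I\subseteq L$.
\end{lem}

\begin{proof}
Let $f\in I$ be a nonzero form with $\ini f\notin(x^2,xy)$. In each degree, the
monomials in $(x^2,xy)$ are larger than all the others, so none of them occurs in
$f$. Thus
\[ f=xA(z,w)+B(y,z,w). \]

If $A=0$, then $f$ vanishes on $\Gamma$ and is a multiple of the equation of
$\Gamma$. That equation has initial monomial $y^d$, because
$[1:0:0]\notin\Gamma$. Hence $y^d$ divides $\ini f$.

Suppose $A\neq0$. Over the $i$-th node lie two points
$[\alpha:\beta_i:\gamma_i:1]$ and $[\alpha':\beta_i:\gamma_i:1]$ of $C$, with
$\alpha\neq\alpha'$. Evaluating $f$ at both and subtracting gives
$A(\gamma_i,1)=0$. So the nonzero polynomial $A(z,1)$ has $\delta$ distinct
roots, and its degree is at least $\delta$. Hence $xz^\delta$ divides
$x\ini A=\ini f$.
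\end{proof}

\begin{lem}\label{lem: count}
If $t\geq N$, then $\dim(S/I)_t\leq\dim(S/L)_t$.
\end{lem}

\begin{proof}
The monomials of degree $t$ outside $L$ are the $xz^iw^{t-1-i}$ with
$0\leq i<\delta$, together with the monomials in $y,z,w$ whose $y$-exponent $j$
is less than $d$. Therefore
\[
\dim(S/L)_t=\delta+\sum_{j=0}^{d-1}(t-j+1)
=\delta+dt+1-\binom{d-1}{2}=dt+1-g.
\]
Since $\delta\geq0$, we have $2g-2\leq d(d-3)<dt$. By (C), the number $dt+1-g$ is
the dimension of $H^0(\OO_C(t))$, and this space contains $(S/I)_t$.
\end{proof}

\section{The lexicographic gin of a smooth curve}\label{sec: curves}

\begin{proof}[Proof of Theorem \ref{thm: curves}]
In the coordinates of \S\ref{sec: secants}, put $J=\ini I=\gl I$. Lemma
\ref{lem: inclusion} gives $J\subseteq L$. As $J$ and $I$ have the same Hilbert
function, Lemma \ref{lem: count} then gives $J_t=L_t$ for all $t\geq N$.

The ideal $L$ is generated in degrees $\leq N$. So for $t>N$ we have
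$J_t=S_{t-N}L_N=S_{t-N}J_N$, and $J$ has no minimal generator of degree $>N$.
On the other hand, one of $y^d$ and $xz^\delta$ has degree $N$ and hence lies in
$J$. None of its proper divisors lies in $L$, so it is a minimal generator of
$J$. By (A), $\reg J=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ci}]
A smooth complete intersection curve of type $(a,b)$ is connected, hence
irreducible, and it has $d=ab$ and $g=1+ab(a+b-4)/2$
\cite[Exercises II.8.4 and III.5.5]{hartshorne}. Thus
$\delta=ab(a-1)(b-1)/2$. If $(a,b)\neq(2,2)$, then $(a-1)(b-1)\geq2$, so
$\delta\geq d$ and $N=\delta+1$. If $a=b=2$, then $d=4$ and $\delta=2$, so $N=4$.
\end{proof}

\begin{ex}
For two cubics, $L=(x^2,xy,xz^{18},y^9)$, and the regularity $19$ is attained at
$xz^{18}$. For two quadrics, $L=(x^2,xy,xz^2,y^4)$. This is the one complete
intersection with $a,b>1$ in which $y^d$ has larger degree than $xz^\delta$,
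which accounts for the exception in Theorem \ref{thm: ci}.
\end{ex}

\begin{rmk}
The same proof gives Ahn's formula \cite{ahn} for a smooth irreducible curve
$C\subset\PP^r$ with $r>3$. Call the variables
$x_0>\dots>x_{r-4}>x>y>z>w$. In generic coordinates the last four embed $C$ in
$\PP^3$ with the same degree and genus \cite[Proposition IV.3.5]{hartshorne}.
After a general change of these four, the assumptions of \S\ref{sec: secants}
hold for the image. A form of $I$ whose initial monomial involves none of
$x_0,\dots,x_{r-4}$ lies in $k[x,y,z,w]$ and vanishes on the image. So Lemma
\ref{lem: inclusion} gives
$\gl I\subseteq(x_0,\dots,x_{r-4},x^2,xy,xz^\delta,y^d)$. With this ideal in
place of $L$, the rest of the argument is unchanged.
\end{rmk}

\section{Gins of points}\label{sec: points}

Now let $S=k[x_0,\dots,x_r]$ with $r\geq1$, and let $\tau$ be any term order.
Conca and Sidman also proved that, for $s$ generic points, $\gin_\tau I$ is
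spanned in each degree by the largest monomials \cite[Theorem 1.2]{CS}. The
hypothesis below and the treatment of degrees $\leq s$ are theirs. For the higher
degrees, a direct observation replaces the regularity bound and the lemma on
segments in \cite[\S 5]{CS}.

\begin{prop}[Conca--Sidman]
Let $I$ be the ideal of $s$ points of $\PP^r$. Let $M_t$ consist of the $s$
smallest monomials of degree $t$, or of all of them if there are fewer than $s$.
Suppose that, in some coordinates, no nonzero form in $I$ of degree $\leq s$ has
at most $s$ terms. Then for every $t$, the monomials of degree $t$ outside
$\gin_\tau I$ are exactly those of $M_t$. The hypothesis holds for generic
points.
\end{prop}

\begin{proof}
The hypothesis asks that finitely many determinants, obtained by evaluating
distinct monomials at the points, be nonzero. It holds for generic points because
distinct monomials are linearly independent functions on $k^{r+1}$. It is also an
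open condition on the coordinates, so we may assume that $\ini_\tau I=\gin_\tau I$.

Say $x_r$ is the smallest variable, and let $t\geq s$. If a monomial of degree
$t$ is not divisible by $x_r$, then replacing its factors by $x_r$ one at a time
produces $t$ smaller monomials, so it is not in $M_t$. Since
$\dim S_{t-1}\geq s$, it follows that $M_t=x_rM_{t-1}$.

For $t\leq s$, the set $M_t$ is linearly independent modulo $I$ by hypothesis.
The $s$ elements of $M_s$ are multiples of $x_r$ and are independent on the $s$
points, so $x_r$ vanishes at none of the points. Hence $M_t=x_r^{t-s}M_s$ is
independent modulo $I$ for $t>s$ as well. A form whose initial monomial lies in
$M_t$ is a combination of elements of $M_t$, so it is not in $I$. Thus $M_t$ is
disjoint from $\ini_\tau I$. As $\dim(S/I)_t\leq|M_t|$, every other monomial of
degree $t$ lies in $\ini_\tau I$.
\end{proof}

\begin{thebibliography}{9}

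\bibitem{ahn} J. Ahn, \emph{The degree-complexity of the defining ideal of a
smooth integral curve}, J. Symbolic Comput. \textbf{43} (2008), 422--441.

\bibitem{AKS} J. Ahn, S. Kwak and Y. Song, \emph{Generic initial ideals of
singular curves in graded lexicographic order}, J. Algebra \textbf{372} (2012);
arXiv:1108.0045.

\bibitem{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting
$m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem{CS} A. Conca and J. Sidman, \emph{Generic initial ideals of points and
curves}, J. Symbolic Comput. \textbf{40} (2005); arXiv:math/0402418.

\bibitem{eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer-Verlag, New York, 1995.

\bibitem{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some
monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{green} M. Green, \emph{Generic initial ideals}, in Six Lectures on
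Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998,
119--186.

\bibitem{hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer-Verlag,
New York, 1977.

\bibitem{HLS} R. Hartshorne, P. Lella and E. Schlesinger, \emph{Smooth curves
specialize to extremal curves}, Math. Ann. \textbf{361} (2015); arXiv:1207.4588.

\end{thebibliography}
\end{document}
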